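\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PG}{\mathcal{P}(\Gamma)}
\newcommand{\gen}[1]{\langle\langle #1\rangle\rangle}

\title{Families of axial algebras over character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whybrow showed that three pairs of axes of Monster type, in which each Miyamoto involution swaps the axes of the other two pairs, give a one-parameter family of algebras. We extend her classification to any number $n$ of pairs, arranged along any connected graph $\Gamma$, without assuming a Frobenius form. Her parameter line becomes the $\mathrm{SL}_2$-character variety of the fundamental group of $\Gamma$. Every simple algebra of shape $4A$ comes from this variety, from a spin factor or from the Albert algebra. For all but finitely many graphs we also determine the universal algebras, including their radicals.

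For every graph, the Majorana algebras of shape $4A$ correspond to the $\mathrm{SU}(2)$-characters for which the twisted adjacency matrix has no eigenvalue below $-4$, and Norton's inequality is equivalent to positive semidefiniteness. In particular, for each $n\geq 4$ there is a family of simple Majorana algebras of dimension $2n^2$, all of one shape, with $\frac32n(n-3)$ real parameters.
\end{abstract}

\section{Introduction}

The Griess algebra \cite{Griess}, on which the Monster group acts, is generated by idempotents whose eigenspaces multiply in a very restricted way. Ivanov \cite{Ivanov} made this behaviour the basis of Majorana theory. Hall, Rehren and Shpectorov \cite{HRS1} then dropped the positivity axioms and arrived at axial algebras of Monster type.

The algebras generated by two axes are known, but their arrangement inside a larger algebra, called its shape, need not determine that algebra. Whybrow \cite{Whybrow} studied Frobenius algebras generated by six axes which fall into three pairs under a Miyamoto group of order $4$. She proved that the universal algebra of shape $4A$ has dimension $12$ over $\mathbb{R}[t]$. Its specialisation $M(t)$ is simple for $t\notin\{0,\frac16,\frac94\}$, and is a Majorana algebra exactly when $0<t<\frac16$. Khasraw, McInroy and Shpectorov \cite{KMS2} point to this family as a reason why some shapes resist computation. We know of no earlier family of simple algebras with this fusion rule and a fixed shape that has more than one parameter.

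We take one pair of axes for each vertex of a connected graph $\Gamma$, so that Whybrow's case is the triangle. Section \ref{sec:axial} collects the results that we quote. In Section \ref{sec:construction} we show that an algebra of shape $4A$ consists of a finite-dimensional Jordan algebra and one further basis vector for each vertex. Section \ref{sec:4B} disposes of shape $4B$.

The main results are in Section \ref{sec:4A}. We attach an algebra $M(\chi)$ to each $\mathrm{SL}_2$-character $\chi$ of the fundamental group of $\Gamma$, and we describe the simple algebras of shape $4A$ for every graph. If $\Gamma$ has three pairwise non-adjacent vertices, or at least $28$ vertices, then we prove that the $M(\chi)$ are all the universal algebras, apart from one more when $\Gamma$ is complete. For the finitely many other graphs we do not determine all the radicals, and we do not parametrise the examples that come from the Albert algebra.

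In Section \ref{sec:frobenius} we classify the Majorana algebras, with no exceptional graphs. This explains the interval $[0,\frac16]$ in \cite{Whybrow}: if $\gamma$ is the loop around the triangle then $\chi(\gamma)=2-24t$, and $[-2,2]$ is the set of traces of $\mathrm{SU}(2)$. Section \ref{sec:fusion} shows that the $4A$ axes obey fusion rules graded by arbitrarily large elementary abelian $2$-groups. Our arguments need no computer calculation.

Several ideas come from elsewhere. Sums of two orthogonal axes are the double axes of \cite{GJMSS}, and Whybrow had already found a subalgebra of Jordan type $\frac12$ in $M(t)$. Our extension of a Jordan algebra is modelled on the weight two space of the vertex operator algebra $V_L^+$ \cite{DLMN}. Bondal and Zhdanovskiy \cite{BZ} used matrix products twisted by a graph Laplacian to study associative algebras generated by projections. Our coordinate algebras are the fibres of an algebra of Brumfiel and Hilden \cite{BH}.

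\section{Axial algebras}\label{sec:axial}

Throughout, $k$ is a field of characteristic $0$. We write $u\cdot v$ for a commutative, possibly non-associative, product, and keep juxtaposition for associative products and module actions.

\subsection{Preliminaries}

Let $V_\lambda^{(a)}$ be the $\lambda$-eigenspace of $\ad_a\colon v\mapsto a\cdot v$. A non-zero idempotent $a$ is \emph{primitive} if $V_1^{(a)}=ka$. A fusion rule $\lambda*\mu=\Lambda$ says that $V_\lambda^{(a)}\cdot V_\mu^{(a)}\subseteq\sum_{\nu\in\Lambda}V_\nu^{(a)}$.

A primitive idempotent $a$ is an \emph{axis of Monster type} if $\ad_a$ is semisimple with eigenvalues in $\{1,0,\frac14,\frac1{32}\}$, if
\[
0*0=\{0\},\qquad 0*\tfrac14=\{\tfrac14\},\qquad \tfrac14*\tfrac14=\{1,0\},
\]
and if the \emph{Miyamoto involution} $\tau(a)$, which negates $V_{1/32}^{(a)}$ and fixes the other eigenspaces, is an automorphism. For an \emph{axis of Jordan type} $\frac12$, the eigenvalues lie in $\{1,0,\frac12\}$, the displayed rules hold with $\frac12$ for $\frac14$, and $\tau(a)$ negates $V^{(a)}_{1/2}$. Thus all our axes are primitive. An \emph{axial algebra} is an algebra with a given generating set of axes.

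A \emph{Frobenius form} is a symmetric bilinear form with $\langle u\cdot v,w\rangle=\langle u,v\cdot w\rangle$. On an axial algebra we also ask that $\langle a,a\rangle=1$ for each generating axis $a$. The eigenspaces of $a$ are then orthogonal, and the component of $v$ in $ka$ is $\langle a,v\rangle a$. The next lemma is well known \cite{KMS1,Whybrow}.

\begin{lem}\label{lem:ideal}
An axial algebra $V$ has at most one Frobenius form. If it has one, and the non-orthogonality graph on the generating axes is connected, then $V^\perp$ contains every proper ideal.
\end{lem}

\begin{proof}
The radical of the difference of two forms is an ideal containing the generators. Now let $I$ be a proper ideal. If $\langle a,I\rangle\neq0$ for a generator $a$, then $a\in I$, because $I$ is $\ad_a$-invariant. By connectedness $I$ would then contain every generator. So the ideal $I^\perp$ contains the generators and equals $V$.
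\end{proof}

\subsection{Dihedral algebras of Monster type}

We use the following part of the Norton--Sakuma theorem, in the version that does not assume a Frobenius form.

\begin{thm}[\cite{FMS}]\label{thm:NS}
Suppose that the orbits of two axes $a,b$ of Monster type under $\langle\tau(a),\tau(b)\rangle$ are disjoint pairs $\{a,a'\}$ and $\{b,b'\}$. Then the subalgebra $\gen{a,b}$ which they generate is spanned by these four axes and one further idempotent, $v$ or $z$, and is of one of two types:
\begin{align*}
4A:\quad&a\cdot a'=0,\qquad a\cdot b=\tfrac1{64}(3a+3b+a'+b'-3v),\\
&a\cdot v=\tfrac1{16}(5a-2b-a'-2b'+3v);\\
4B:\quad&a\cdot a'=\tfrac18(a+a'-z),\qquad a\cdot b=\tfrac1{64}(a+b-a'-b'+z),\\
&a\cdot z=\tfrac18(a+z-a').
\end{align*}
The other products follow from the symmetries $(a,a')$ and $(a,b)(a',b')$, which fix $v$ and $z$.
\end{thm}

\subsection{Jordan algebras}

If $D$ is an algebra with involution, then $x^*$ denotes the conjugate transpose of a matrix $x$ over $D$, and $H_m(D)$ denotes the $m\times m$ hermitian matrices with the product $\frac12(xy+yx)$.

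\begin{thm}\label{thm:half}
Let $J$ be generated by axes of Jordan type $\frac12$.
\begin{enumerate}[(i)]
\item \cite{HRS2,HSS} $J$ is spanned by the images of the generators under the group generated by their Miyamoto involutions. It has a Frobenius form $(\,,\,)$, and $(p,p)=1$ for all axes $p$.
\item \cite{HRS2} If $k$ is algebraically closed or $\mathbb{R}$, two axes with $(p,q)=\frac1{16}$ generate $H_2(k)$.
\item \cite{GS} Three axes $p_1,p_2,p_3$ generate a quotient of a $9$-dimensional algebra that depends only on the values $(p_i,p_j)$ and $(p_1,p_2\cdot p_3)$.
\item \cite{GSS,Desmet} If $p,q$ are axes with $(p,q)\notin\{0,\frac14,1\}$, then each primitive idempotent of $\gen{p,q}$ is an axis of $J$, and $[\ad_p,\ad_q]$ is a derivation of $J$.
\item \cite{Desmet} If $[\ad_p,\ad_q]$ is a derivation for all axes $p,q$, then $J$ is a Jordan algebra.
\end{enumerate}
\end{thm}

In a Jordan algebra $J$ we put $x\circ y=2x\cdot y$ and $U_x=2\ad_x^2-\ad_{x^2}$, so that $U_{U_xy}=U_xU_yU_x$. An idempotent $f$ has \emph{Peirce spaces} $K=J_1^{(f)}$, $P=J_{1/2}^{(f)}$ and $Z=J_0^{(f)}$, and $U_f$ is the projection onto $K$. Subscripts $1$ and $0$ denote components in $K$ and $Z$. For $\epsilon\in\{0,1\}$, $x,y\in J_\epsilon^{(f)}$ and $m,m'\in P$, the linearised Jordan identity gives
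\begin{align}
(x\circ y)\circ m&=x\circ(y\circ m)+y\circ(x\circ m),\label{P1}\\
x\circ(m\circ m')_\epsilon&=((x\circ m)\circ m')_\epsilon+(m\circ(x\circ m'))_\epsilon,\label{P2}\\
((x\circ m)\circ m')_{1-\epsilon}&=(m\circ(x\circ m'))_{1-\epsilon},\label{P3}\\
(m\circ m)_1\circ m&=(m\circ m)_0\circ m.\label{P4}
\end{align}
Moreover, the actions of $K$ and $Z$ on $P$ commute. These facts and the following classical results are in \cite[Chapters III and V--VII]{Jacobson}.

\begin{thm}\label{thm:jordan}
Let $J$ be a finite-dimensional Jordan algebra.
\begin{enumerate}[(i)]
\item The radical of $J$ is nilpotent. It is complemented by a subalgebra that is a direct sum of simple unital algebras. If $J$ is a Jordan subalgebra of an associative algebra $A$ and generates $A$, then the radical of $J$ lies in that of $A$.
\item Let $J$ be simple and $k$ algebraically closed. Then $J$ has a Frobenius form with $(q,q)=1$ for all primitive idempotents $q$, and every idempotent is a sum of orthogonal primitive ones. The \emph{degree} of $J$ is $d=(1,1)$. The algebra $J$ is $k$ $(d=1)$, a spin factor $(d=2)$, $H_d(C)$ with $d\geq3$ and $C\in\{k,k\oplus k,M_2(k)\}$, or the $27$-dimensional Albert algebra $(d=3)$.
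\item If $J$ has $H_4(k)$ as a unital subalgebra, then this inclusion extends to an isomorphism $H_4(D)\cong J$ for some associative algebra $D$ with involution.
\item If $D$ is associative and unital and $m\geq3$, then every Jordan homomorphism from $H_m(D)$ to an associative algebra extends to an associative homomorphism from $M_m(D)$.
\end{enumerate}
\end{thm}

\section{Construction}\label{sec:construction}

Fix a connected simple graph $\Gamma$ on the vertices $1,\dots,n$, where $n\geq2$, and write $i\sim j$ for adjacency.

\begin{defn}
An axial algebra of Monster type has \emph{property} $\PG$ if it is generated by $2n$ distinct axes $a_{\pm1},\dots,a_{\pm n}$ such that
\begin{enumerate}[(i)]
\item both $\tau(a_i)$ and $\tau(a_{-i})$ act on these axes as $\prod_{j\sim i}(a_j,\,a_{-j})$;
\item all four products $a_{\pm i}\cdot a_{\pm j}$ vanish when $i$ and $j$ are distinct and non-adjacent.
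\end{enumerate}
\end{defn}

For the complete graph $K_n$ condition (ii) is empty, and $\mathcal{P}(K_3)$ is the property $\mathcal{P}$ of \cite{Whybrow} without the Frobenius form.

Isomorphisms and quotient maps will respect the labelled generators. This does not inflate the number of parameters. Since $\frac12$ is not an eigenvalue, an axis of Monster type is a non-singular solution of $x\cdot x=x$, so a finite-dimensional algebra has only finitely many labellings.

\subsection{The shape of the algebra}

If $i\sim j$ then Theorem \ref{thm:NS} applies to $\gen{a_i,a_j}$. Its type is $4A$ exactly when $a_i\cdot a_{-i}=0$, and likewise for $j$. Since $\Gamma$ is connected, all edges give the same type. We call this the \emph{shape}.

Both shapes will be built in the following way. Given an algebra $J$ with a Frobenius form, elements $q_1,\dots,q_n\in J$ and a scalar $\kappa\neq0$, extend the product and the form to $J\oplus ke_1\oplus\dots\oplus ke_n$ by
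\begin{equation}\label{eq:ext}
x\cdot e_i=\kappa^{-1}\langle q_i,x\rangle e_i,\quad e_i\cdot e_j=\delta_{ij}q_i,\quad\langle x,e_i\rangle=0,\quad\langle e_i,e_j\rangle=\kappa\delta_{ij}\qquad(x\in J).
\end{equation}
The extended form is Frobenius, and changing the signs of some of the $e_i$ is an automorphism.

\subsection{Reduction to Jordan type}

\begin{defn}\label{def:gamma}
A \emph{$\Gamma$-algebra} is an algebra $J$ generated by axes $p_1,\dots,p_n$ of Jordan type $\frac12$, such that $(p_i,p_j)=\frac1{16}$ for $i\sim j$ and $p_i\cdot p_j=0$ for all other $i\neq j$. We let $M(J)$ be the extension \eqref{eq:ext} with $\langle\,,\,\rangle=2(\,,\,)$, $q_i=p_i$ and $\kappa=2$, and we put $a_{\pm i}=\frac12(p_i\pm e_i)$.
\end{defn}

\begin{thm}\label{thm:reduction}
The map $J\mapsto M(J)$ is a bijection between isomorphism classes of $\Gamma$-algebras and of algebras with property $\PG$ and shape $4A$. In particular, each of the latter has a Frobenius form.
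\end{thm}

\begin{proof}
In $M(J)$, the eigenspaces of $a_i$ for $1$, $0$, $\frac14$ and $\frac1{32}$ are
\[
ka_i,\qquad ka_{-i}\oplus J_0^{(p_i)}\oplus\bigoplus_{j\neq i,\ j\not\sim i}ke_j,\qquad J_{1/2}^{(p_i)},\qquad\bigoplus_{j\sim i}ke_j.
\]
If $j\neq i$ and $j\not\sim i$, then $e_j\cdot e_j=p_j\in J_0^{(p_i)}$, and hence $e_j\cdot J_{1/2}^{(p_i)}=0$. The fusion rules for $a_i$ now follow from those for $p_i$, and $\tau(a_i)$ is the required sign change. The same holds for $a_{-i}$. So $M(J)$ has property $\PG$ and shape $4A$. We recover $J$ as the subalgebra generated by the $a_i+a_{-i}$.

Conversely, let $V$ have property $\PG$ and shape $4A$. Put $p_i=a_i+a_{-i}$ and $e_i=a_i-a_{-i}$, and let $J$ be the subalgebra generated by the $p_i$. Let
\[
Z_i=V_0^{(a_i)}\cap V_0^{(a_{-i})},\qquad P_i=V_{1/4}^{(a_i)}\cap V_{1/4}^{(a_{-i})}.
\]
The fusion rules for the two axes give
\[
Z_i\cdot Z_i\subseteq Z_i,\qquad Z_i\cdot P_i\subseteq P_i,\qquad P_i\cdot P_i\subseteq ka_i\oplus ka_{-i}\oplus Z_i.
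\]
Thus $B_i=ka_i\oplus ka_{-i}\oplus Z_i\oplus P_i$ is a subalgebra. For $j\sim i$, Theorem \ref{thm:NS} gives
\begin{equation}\label{eq:4A}
\begin{gathered}
p_i\cdot p_j=\tfrac1{16}(2p_i+2p_j-3v),\qquad p_i\cdot v=\tfrac18(2p_i-2p_j+3v),\\
e_i\cdot p_j=\tfrac1{16}e_i,\qquad e_i\cdot v=\tfrac38e_i,\qquad e_i\cdot e_j=0.
\end{gathered}
\end{equation}
Hence $h=p_i\cdot p_j-\frac1{16}p_i$ lies in $P_i$, and $p_j-\frac1{16}p_i-2h$ lies in $Z_i$. For the other $j\neq i$ we have $p_j\in Z_i$. Therefore $J\subseteq B_i$.

Choose $j\sim i$. The involution $\tau(a_j)$ fixes $J$ pointwise, swaps $a_i$ with $a_{-i}$, and preserves $Z_i$ and $P_i$. Consequently $J\subseteq kp_i\oplus Z_i\oplus P_i$. Since $J$ is $\ad_{p_i}$-invariant, it is the sum of its intersections with these three spaces. So $p_i$ is an axis of Jordan type $\frac12$ in $J$, and $J$ is a $\Gamma$-algebra.

As $e_i$ annihilates $Z_i\oplus P_i$, we have $x\cdot e_i=(p_i,x)e_i$ for $x\in J$. Also $e_i\cdot e_j=\delta_{ij}p_i$. Thus $M(J)$ maps onto $V$. If $x+\sum\lambda_je_j=0$ in $V$, then multiplication by $e_i$ gives $(p_i,x)e_i+\lambda_ip_i=0$, so $\lambda_i=0$. Hence the map is injective.
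\end{proof}

By Lemma \ref{lem:ideal}, the proper ideals of $M(J)$ lie in $M(J)^\perp=J^\perp$, so they are just the proper ideals of $J$. The bijection therefore respects non-zero quotients. The only simple quotient of $M(J)$ is $M(\bar J)$, where $\bar J=J/J^\perp$.

\subsection{The Jordan identity}

\begin{thm}\label{thm:isjordan}
Every $\Gamma$-algebra $J$ is a finite-dimensional Jordan algebra with radical $J^\perp$.
\end{thm}

\begin{proof}
To prove that $J$ is a finite-dimensional Jordan algebra, we may take $k$ algebraically closed. Let $\Omega$ be the spanning set of axes in Theorem \ref{thm:half}(i).

For $i\sim j$, the primitive idempotents of $\gen{p_i,p_j}\cong H_2(k)$ form a conic $c(s)$, parametrised by Laurent polynomials in $s\in k^\times$. They are axes of $J$ by Theorem \ref{thm:half}(iv). Since $\tau(c)=1-8\ad_c+8\ad_c^2$, the automorphism $\theta_{ij}(s)=\tau(c(s))\tau(p_i)$ is also a Laurent polynomial in $s$. For suitable values of $s$ it is the identity, or equals $\tau(p_j)\tau(p_i)$, or sends $p_i$ to $p_j$. (For the last, let $c(s)$ be a bisector.)

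As $\Gamma$ is connected, the products of maps $\theta_{ij}(s)$ include all even products of the $\tau(p_i)$, and can move any $p_i$ to any $p_j$. Each element of $\Omega$ is the image of some $p_i$ under an even product, because $\tau(p_i)$ fixes $p_i$. So any element of $\Omega$ can be moved to any other by a product of maps $\theta_{ij}(s)$.

Let $p,q\in\Omega$, and choose $q'\in\Omega$ with $(p,q')=\frac1{16}$. Take such a product sending $q'$ to $q$, and let its parameters vary. This gives a Laurent polynomial family of axes $q(\mathbf{s})$, $\mathbf{s}\in(k^\times)^m$, that contains both $q'$ and $q$. The condition $(p,q(\mathbf{s}))\notin\{0,\frac14,1\}$ defines a non-empty open set, which is Zariski dense. On this set $[\ad_p,\ad_{q(\mathbf{s})}]$ is a derivation. The Leibniz rule for two fixed elements is a closed condition, so $[\ad_p,\ad_q]$ is a derivation. By linearity and Theorem \ref{thm:half}(v), $J$ is a Jordan algebra.

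Now let $L=J^-\oplus L_0\oplus J^+$ be the Tits--Kantor--Koecher Lie algebra of $J$. In it we have
\[
[p_i^\pm,[p_i^\pm,x^\mp]]=-2(U_{p_i}x)^\pm\in kp_i^\pm,\qquad[[p_i^+,p_i^-],x^+]=2(p_i\cdot x)^+.
\]
By the first formula and the grading, $[p_i^\pm,[p_i^\pm,L]]\subseteq kp_i^\pm$; that is, the $p_i^\pm$ are extremal. By the second, the subalgebra that they generate contains $\Omega^+$, and so contains $J^+$. Finitely many extremal elements generate a finite-dimensional Lie algebra \cite{CSUW}. Hence $\dim J<\infty$.

Finally, $J^\perp$ is the only maximal ideal of $J$, so it is the radical by Theorem \ref{thm:jordan}(i).
\end{proof}

\section{The algebra of shape $4B$}\label{sec:4B}

\begin{thm}\label{thm:4B}
An algebra with property $\PG$ and shape $4B$ exists if and only if $\Gamma$ is complete. It is then unique and simple, of dimension $2n+1$. It has a Frobenius form, which is positive definite when $k=\mathbb{R}$.
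\end{thm}

\begin{proof}
By Theorem \ref{thm:NS} and connectedness, $z=a_i+a_{-i}-8a_i\cdot a_{-i}$ is independent of $i$. If some $j\neq i$ were not adjacent to $i$, then $z$ would lie in the subalgebra $V_0^{(a_j)}$, whereas $a_j\cdot z\neq0$. So $\Gamma$ is complete. Theorem \ref{thm:NS} now prescribes all products among $z$ and the axes, and these vectors span the algebra.

For existence, start with orthogonal idempotents $z,f_1,\dots,f_n$, where $\langle z,z\rangle=1$ and $\langle f_i,f_i\rangle=\frac75$. Apply \eqref{eq:ext} to their span with $q_i=\frac7{16}z+\frac{15}{16}f_i$ and $\kappa=\frac74$. Then $z\cdot e_i=\frac14e_i$ and $f_j\cdot e_i=\frac34\delta_{ij}e_i$. The idempotents $a_{\pm i}=\frac18z+\frac58f_i\pm\frac12e_i$ have norm $1$ and the prescribed products.

For $j\neq i$ we have $a_{\pm i}\cdot e_j=\frac1{32}e_j$. The remaining basis vectors span the direct sum of the algebras $kf_j$, $j\neq i$, and the $3$-dimensional subalgebra $\gen{a_i,a_{-i}}$ of a dihedral algebra. So the $a_{\pm i}$ are axes with the required involutions. The form is non-degenerate, so the algebra is simple by Lemma \ref{lem:ideal}. Any algebra of shape $4B$ is a quotient of it, and hence equals it.
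\end{proof}

\section{The algebras of shape $4A$}\label{sec:4A}

In this section $k$ is algebraically closed. The \emph{degree} of a $\Gamma$-algebra $J$, and of $M(J)$, is the degree of $\bar J$.

Fix a spanning tree of $\Gamma$. The fundamental group $\pi$ is generated by elements $\gamma_{ij}=\gamma_{ji}^{-1}$ for $i\sim j$, with $\gamma_{ij}=1$ on the tree. It is free, and its rank $r$ is the number of edges outside the tree. Let $X(\Gamma)$ be the set of characters of representations $\pi\to\mathrm{SL}_2(k)$. This is the \emph{character variety}. It is a line if $r=1$ and has dimension $3r-3$ if $r\geq2$.

A \emph{coordinate algebra} is a unital associative algebra $D$ with a $k$-linear involution such that $T(c)=c+\bar c$ lies in $k$ for all $c$. Then $N(c)=c\bar c=\bar cc$ lies in $k$ too. Commutators are skew, so $T(cc')=T(c'c)$. For a hermitian matrix $G$ over $D$, let $H_m(D,G)$ be the space $H_m(D)$ with the product and form
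\[
x\cdot y=\tfrac12(xGy+yGx),\qquad(x,y)=\tr(xGyG),
\]
where $\tr\,x=\frac12\sum T(x_{ss})$. This is a Jordan algebra with a Frobenius form, and $U_xy=xGyGx$.

For $\chi\in X(\Gamma)$ we define the coordinate algebra
\[
D_\chi=k\pi\big/\big(\gamma+\gamma^{-1}-\chi(\gamma):\gamma\in\pi\big),\qquad\bar\gamma=\gamma^{-1}.
\]
Let $G$ be the $n\times n$ matrix with $G_{ii}=1$, with $G_{ij}=\frac14\gamma_{ij}$ for $i\sim j$, and with zeros elsewhere. Put
\[
J(\chi)=H_n(D_\chi,G),\qquad p_i=E_{ii}.
\]
The $p_i$ are primitive idempotents, and the subalgebra they generate is a $\Gamma$-algebra. We form $M(\chi)=M(J(\chi))$ as in Definition \ref{def:gamma}.

Finally, let $\rho$ be a completely reducible representation with character $\chi$. The span $C_\chi$ of $\rho(\pi)$ is $k$, $k\oplus k$ or $M_2(k)$. We let $d(\chi)$ be half the rank of the $2n\times2n$ matrix $\rho(G)$.

\begin{thm}\label{thm:simple}
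The simple algebras with property $\PG$ and shape $4A$ are the $M(J)$, where $J$ is one of the following.
\begin{enumerate}[(i)]
\item The simple quotient $H_{d(\chi)}(C_\chi)$ of $J(\chi)$, where $\chi\in X(\Gamma)$ and $d(\chi)\geq3$. Distinct characters give non-isomorphic algebras.
\item If $\Gamma$ is complete, a unique spin factor, of dimension $n+1$.
\item The Albert algebra, with any generators that satisfy Definition \ref{def:gamma}.
\end{enumerate}
Case (iii) occurs for $K_4$. It can occur only if $4\leq n\leq27$ and $\Gamma$ has no three pairwise non-adjacent vertices.
\end{thm}

\begin{thm}\label{thm:universal}
\begin{enumerate}[(i)]
\item If $d(\chi)\geq3$ then $M(\chi)$ has property $\PG$ and shape $4A$. Its dimension is $2n+\binom n2\dim D_\chi$, where $\dim D_\chi$ is $4$, $2r$ or $1+\binom{r+1}2$ according as $C_\chi$ is $M_2(k)$, $k\oplus k$ or $k$.
\item Every algebra with property $\PG$, shape $4A$ and degree at least $4$ is a quotient of $M(\chi)$ for exactly one $\chi\in X(\Gamma)$.
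\item There is an algebra $M^{\mathrm{sp}}_n$ with property $\mathcal{P}(K_n)$, shape $4A$, degree $2$ and dimension
\[
2n+1+\binom{n-1}2 2^{n-1}+(n-2)\sum_{j\geq0}\binom n{4j}.
\]
If $n\geq6$, every algebra with this property, shape and degree is a quotient of it.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:all}
Suppose that $\Gamma$ has three pairwise non-adjacent vertices, or that $n\geq28$. Then the algebras with property $\PG$ and shape $4A$ are precisely the non-zero quotients of the $M(\chi)$, $\chi\in X(\Gamma)$, together with those of $M_n^{\mathrm{sp}}$ when $\Gamma$ is complete.
\end{coro}

\subsection{Idempotents and coordinates}

\begin{lem}\label{lem:idem}
Let $f$ be a non-zero idempotent of a $\Gamma$-algebra $J$, with Peirce spaces $K,P,Z$. Then $Z=(P\circ P)_0$. If the image of $f$ is primitive in $\bar J$, then $f$ is primitive in $J$.
\end{lem}

\begin{proof}
By \eqref{P2}, $K+P+(P\circ P)_0$ is an ideal. It is not nilpotent, so it equals $J$. For the second claim, axes span $J$, so there is an axis $p$ with $x=U_fp\notin J^\perp$. Since $K=kf+(K\cap J^\perp)$, the element $x$ is invertible in $K$. Thus $K=U_xK\subseteq U_fU_pJ=kx$.
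\end{proof}

\begin{lem}\label{lem:degree}
The degree $d$ of a $\Gamma$-algebra is at least $2$. If $d=2$ then $\Gamma$ is complete. If $d=3$ then $n\leq27$ and $\Gamma$ has no three pairwise non-adjacent vertices.
\end{lem}

\begin{proof}
We work in $\bar J$. The $p_i$ are distinct there, so $d\geq2$. Let $d\leq3$, and suppose that $d$ vertices are pairwise non-adjacent. Their idempotents sum to $1$. By connectedness there is another vertex $l$, and then $1=(p_l,1)\in\{0,\frac1{16},\frac2{16},\frac3{16}\}$, which is absurd.

It remains to bound $n$ when $d=3$. The non-neighbours of a vertex $i$ are pairwise adjacent, so their idempotents have a non-singular Gram matrix. They lie in $\bar J_0^{(p_i)}$, which has dimension at most $10$. Thus the complement of $\Gamma$ has valency at most $10$, and its adjacency matrix $A'$ has eigenvalues at most $10$. The Gram matrix of all the $p_i$ is $\frac1{16}(15I+\mathbf{1}\mathbf{1}^T-A')$, which is therefore a positive definite rational matrix. So $n\leq\dim\bar J\leq27$.
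\end{proof}

\begin{lem}\label{lem:D}
Let $D$ be a coordinate algebra and let $R$ be the radical of the form $T(cc')$. Then $R^3=0$, and $D/R$ is $k$, $k\oplus k$ or $M_2(k)$ with the standard involution. If $D=D_\chi$, then $D/R=C_\chi$ and $\dim D$ is as in Theorem \ref{thm:universal}(i).
\end{lem}

\begin{proof}
The space $R$ is an ideal and $D/R$ is an associative composition algebra, so Hurwitz's theorem gives the three possibilities. Elements of $R$ are skew, whence $cx=x\bar c$ for $c\in D$ and $x\in R$. In particular they anticommute. A product of three of them is then both symmetric and skew, so $R^3=0$. Also $cc'x=x\bar c'\bar c=c'cx$, so commutators annihilate $R$.

Let $D=D_\chi$. The map $D\to C_\chi$ preserves $T$, and the form is non-degenerate on $C_\chi$, so the kernel is $R$. If $C_\chi=M_2(k)$ then some commutator is invertible, and $R=0$.

If $C_\chi=k\oplus k$, then one of the $r$ free generators has trace different from $\pm2$. It generates a subalgebra $k\varepsilon\oplus k\bar\varepsilon$ with $\varepsilon$ idempotent. From $\varepsilon x=x\bar\varepsilon$ we get $R=\varepsilon R\bar\varepsilon\oplus\bar\varepsilon R\varepsilon$, and so $R^2=0$. Thus $R$ is spanned by the off-diagonal components of the other generators, and $\dim D\leq2r$. For equality, take the $2\times2$ matrices with diagonal entries in $k$ and off-diagonal entries in $k^{r-1}$, where off-diagonal entries multiply to zero. With the adjugate involution this is a coordinate algebra. We map $D$ onto it by giving the generators the diagonal entries prescribed by $\rho$, and by using a basis of $k^{r-1}$ for the off-diagonal entries of the other $r-1$ generators.

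If $C_\chi=k$, then the free generators are $\pm1+x_s$ with $x_s\in R$. So $D$ is a quotient of the exterior algebra on $x_1,\dots,x_r$, truncated above degree $2$. This truncated algebra is itself a coordinate algebra, with the involution that negates degrees $1$ and $2$, and it satisfies the relations of $D_\chi$. Hence the two are equal.
\end{proof}

\subsection{The algebras $J(\chi)$}

Put $d=d(\chi)$ and $C=C_\chi$. The normal forms of symmetric, arbitrary and alternating matrices show, in the three cases for $C$, that $\rho(G)=Q^*Q$ for a right invertible $d\times n$ matrix $Q$ over $C$. Let $A$ be $M_n(D_\chi)$ with the associative product $xGy$. Then
\begin{equation}\label{eq:quotient}
A\to M_d(C),\qquad x\mapsto Q\rho(x)Q^*
\end{equation}
is a surjective homomorphism that respects the involutions. If $x$ is in the kernel, then $GxG$ has entries in $R$. So the kernel is nilpotent, and $H_d(C)$ is the only simple quotient of $J(\chi)$.

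\begin{prop}\label{prop:generate}
The $\Gamma$-algebra $B\subseteq J(\chi)$ generated by the $p_i$ has degree $d(\chi)$. If $d(\chi)\geq3$, then $B=J(\chi)$ and $\bar B$ determines $\chi$.
\end{prop}

\begin{proof}
In this proof juxtaposition is the product of $A$. For a walk $i_0,\dots,i_m$ in $\Gamma$, the matrix $p_{i_0}\cdots p_{i_m}$ has the single entry $4^{-m}\gamma_{i_0i_1}\cdots\gamma_{i_{m-1}i_m}$, in position $(i_0,i_m)$. Hence the $p_i$ generate $A$. The image of $B$ under \eqref{eq:quotient} thus generates the semisimple algebra $M_d(C)$. By Theorem \ref{thm:jordan}(i) this image is $\bar B$, and its identity must be $I_d$. So the degree of $B$ is $(I_d,I_d)=d$.

Let $d\geq3$. We use a Peirce argument of the usual kind to show that $a+a^*\in B$ for all $a\in A$. By Theorem \ref{thm:jordan} and Lemma \ref{lem:idem}, $B$ contains a copy of $H_3(k)$ whose diagonal idempotents $f_1,f_2,f_3$ are primitive in $B$. Adjoin an identity to $A$ and put $f_0=1-f_1-f_2-f_3$. For $s\neq t$ let $A_{st}=f_sBf_t$. If $a\in A_{st}$ then $a+a^*\in B$. Taking Peirce components of $(a+a^*)\circ(b+b^*)$, we see that
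\begin{itemize}
\item $A_{st}A_{tu}\subseteq A_{su}$ for distinct $s,t,u$;
\item $ab+(ab)^*\in B$ for $a\in A_{st}$ and $b\in A_{ts}$.
\end{itemize}
We claim that $A_{st}A_{ts}A_{su}\subseteq A_{su}$ for $u\neq s$. For $u\neq t$ this follows from the first point. For $u=t$, choose $l\in\{1,2,3\}\setminus\{s,t\}$. One of $s,t$ is non-zero, so the matrix units supplied by $H_3(k)$ give $A_{st}=A_{sl}A_{lt}$. The case $u=l$ now gives the claim.

It follows that the spaces $A_{st}$ and $A_{st}A_{ts}$ span a subalgebra $A'$, and that $a+a^*\in B$ for all $a\in A'$. This subalgebra contains $f_1,f_2,f_3$ and the off-diagonal Peirce spaces of $B$. By Lemma \ref{lem:idem}, applied to $f_1+f_2+f_3$, it contains $B$. Hence $A'=A$ and $B=J(\chi)$.

Finally, if a closed walk $i_0,\dots,i_m$ based at $1$ represents $\gamma\in\pi$, then
\[
p_{i_0}\cdots p_{i_m}+p_{i_m}\cdots p_{i_0}=4^{-m}\chi(\gamma)p_1.
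\]
This relation passes to $M_d(C)$. By Theorem \ref{thm:jordan}(iv), an isomorphism $H_d(C_\chi)\to H_d(C_{\chi'})$ extends to the matrix algebras. It therefore forces $\chi=\chi'$.
\end{proof}

\subsection{Algebras of large degree}

A $\Gamma$-algebra need not have an identity, so we first extend Theorem \ref{thm:jordan}(iii).

\begin{prop}\label{prop:coord}
Let $J$ be a $\Gamma$-algebra of degree at least $4$. Then there are a coordinate algebra $D$, a hermitian matrix $G'$ and a surjective homomorphism $\Psi\colon H_m(D,G')\to J$ such that $G'XG'=0$ for all $X\in\ker\Psi$.
\end{prop}

\begin{proof}
As before, $J$ contains $H_4(k)$ with diagonal idempotents $f_1,\dots,f_4$ that are primitive in $J$. Let $K,P,Z$ be the Peirce spaces of their sum. By Theorem \ref{thm:jordan}(iii), $K=H_4(D)$, and $D$ is a coordinate algebra because $f_1$ is primitive. By \eqref{P1} and Theorem \ref{thm:jordan}(iv), $P$ is a unital left $M_4(D)$-module with $x\circ m=xm$ for $x\in K$. The elements of $Z$ act on it as module endomorphisms. Put $P_1=E_{11}P$, which is a left $D$-module.

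For $s\neq t$ and $m,m'\in P_1$, there is a unique $h=h_{st}(m,m')\in D$ such that
\begin{equation}\label{eq:h}
(E_{s1}m\circ E_{t1}m')_1=hE_{st}+\bar hE_{ts}.
\end{equation}
Clearly $h_{ts}(m',m)=\overline{h_{st}(m,m')}$. For $u\neq s,t$, apply \eqref{P2} with $x=cE_{us}+\bar cE_{su}$ to get $h_{ut}(cm,m')=c\,h_{st}(m,m')$. So all the $h_{st}$ equal a single hermitian form $h$, which is $D$-linear in its first argument. When $s=t$, the left side of \eqref{eq:h} is a scalar multiple of $E_{ss}$. Applying \eqref{P2} with $x=E_{us}+E_{su}$ shows that the scalar is $h+\bar h$. So \eqref{eq:h} holds in this case too.

For $m,m'\in P$, let $[m,m']\in M_4(D)$ have entries $h(E_{1s}m,E_{1t}m')$. For $a\in M_4(D)$ we then have
\begin{gather*}
[am,m']=a[m,m'],\qquad[m',m]=[m,m']^*,\\
(m\circ m')_1=[m,m']+[m',m],\qquad(am\circ m')_0=(m\circ a^*m')_0.
\end{gather*}
The last equation follows from \eqref{P3}, since $K$ generates $M_4(D)$. We claim that
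\begin{equation}\label{eq:Zaction}
(m\circ m')_0\circ m''=[m'',m]m'+[m'',m']m.
\end{equation}
Both sides are $M_4(D)$-linear in $m''$, and each takes the same value at $(am,m')$ as at $(m,a^*m')$. So we may assume that $m,m'\in E_{11}P$ and $m''\in E_{22}P$. Then $(m\circ m')_1\in kf_1$ annihilates $m''$. By \eqref{P1} for the idempotent $f_2$, the left side is therefore $(m''\circ m)\circ m'+(m''\circ m')\circ m$, and this is the right side.

Let $m_1,\dots,m_l$ be a $k$-basis of $P_1$, and put $F=(h(m_a,m_b))$. For a $4\times l$ matrix $y$ over $D$, and for $w\in H_l(D)$, put
\[
\mu(y)=\sum_{s,a}E_{s1}y_{sa}m_a\in P,\qquad\zeta(w)=\frac12\sum_{a,b}(m_a\circ w_{ab}m_b)_0\in Z.
\]
For $x\in K$, the formulas above give
\begin{gather*}
x\circ\mu(y)=\mu(xy),\qquad[\mu(y),\mu(y')]=yFy'^*,\\
(\mu(y)\circ\mu(y'))_0=\zeta(y^*y'+y'^*y),\qquad\zeta(w)\circ\mu(y)=\mu(yFw).
\end{gather*}
The matrices $y^*y'+y'^*y$ span $H_l(D)$, so the last two equations and \eqref{P2} give $\zeta(w)\circ\zeta(w')=\zeta(wFw'+w'Fw)$. With $G'=\mathrm{diag}(I_4,F)$, these equations say that
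\[
\Psi\begin{pmatrix}x&y\\y^*&w\end{pmatrix}=x+\mu(y)+\zeta(w)
\]
is a homomorphism. It is surjective by Lemma \ref{lem:idem}.

If $\mu(y)=0$, then $yFy'^*=0$ for all $y'$, so $yF=0$. If $\zeta(w)=0$, then $\mu(y'Fw)=0$ for all $y'$, so $FwF=0$. This proves the statement about the kernel.
\end{proof}

\begin{prop}\label{prop:cover}
Let $J$ be a $\Gamma$-algebra that either has degree at least $4$, or is isomorphic to $H_3(C)$ with $C\in\{k,k\oplus k,M_2(k)\}$. Then $J$ is a quotient of some $J(\chi)$.
\end{prop}

\begin{proof}
Take $\Psi$ from Proposition \ref{prop:coord}. In the second case, take the given isomorphism and $G'=I_3$. The matrices $\xi\xi^*$, for columns $\xi\in D^m$, span $H_m(D)$. So for each $i$ there is some $\xi$ for which $U_{p_i}\Psi(\xi\xi^*)$ is a non-zero multiple of $p_i$. Now $U_X(\xi\xi^*)=(XG'\xi)(XG'\xi)^*$. Taking $X$ to be a preimage of $p_i$ and rescaling, we find $\xi_i$ with $\Psi(\xi_i\xi_i^*)=p_i$.

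Let $g_{ij}=\xi_i^*G'\xi_j$. As $p_i$ is idempotent, the scalar $g_{ii}$ is $1$. Computing $U_{p_i}p_j$ gives $N(g_{ij})=(p_i,p_j)$. If $i\neq j$ are non-adjacent, then $X=\xi_ig_{ij}\xi_j^*+\xi_jg_{ji}\xi_i^*$ maps to $p_i\circ p_j=0$. Hence
\[
0=\xi_i^*G'XG'\xi_j=g_{ij}+N(g_{ij})g_{ij}=g_{ij}.
\]
If $i\sim j$ then $4g_{ij}$ has norm $1$. Multiplying the $\xi_i$ on the right by elements of norm $1$, we can arrange that $4g_{ij}=1$ on the spanning tree. Then $\gamma_{ij}\mapsto4g_{ij}$ defines a homomorphism $\rho'$ from $\pi$ to the elements of norm $1$.

Since $D/R$ embeds in $M_2(k)$, the function $\chi(\gamma)=T(\rho'(\gamma))$ lies in $X(\Gamma)$, and $\rho'$ extends to $D_\chi\to D$. Let $\Xi$ be the matrix with columns $\xi_i$. Then $\Xi^*G'\Xi=\rho'(G)$. So $x\mapsto\Psi(\Xi\rho'(x)\Xi^*)$ is a homomorphism $J(\chi)\to J$ that sends $E_{ii}$ to $p_i$.
\end{proof}

\subsection{Algebras of degree two}\label{sec:spin}

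By Lemma \ref{lem:degree} we may take $\Gamma=K_n$. A simple algebra of degree $2$ is a spin factor $S=k1\oplus U$, with $u\cdot u'=b(u,u')1$ for a symmetric bilinear form $b$. Its generators have the form $\bar p_i=\frac12(1+u_i)$, and they satisfy Definition \ref{def:gamma} exactly when the $u_i$ span $U$ and
\[
b(u_i,u_i)=1,\qquad b(u_i,u_j)=-\tfrac78\quad(i\neq j).
\]
This Gram matrix has the non-zero eigenvalues $\frac{15}8$ and $\frac{15-7n}8$. So $S$ exists, is unique and has dimension $n+1$. The sum $\sigma=\sum\bar p_i=\frac12(n+\sum u_i)$ is invertible, because $\frac18n(15-7n)\neq n^2$.

Embed $S$ in the Clifford algebra $\mathcal{C}$ of $U$. Let $P$ be the left $\mathcal{C}$-module with generators $m_1,\dots,m_n$ and relations
\begin{equation}\label{eq:module}
u_im_i=m_i,\qquad m_1+\dots+m_n=0.
\end{equation}
Let $w\colon P\times P\to W$ and $z\colon P\times P\to Z$ be the universal symmetric bilinear maps such that
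\begin{equation}\label{eq:wz}
w(um,m')=-w(m,um'),\qquad z(um,m')=z(m,um')\qquad(u\in U).
\end{equation}
We extend the product of $S$ to $J^{\mathrm{sp}}=S\oplus W\oplus P\oplus Z$ as follows. The element $1\in S$ acts as the identity on $W$. For $x\in S$ and $m,m'\in P$ we set $x\circ m=xm$ and $m\circ m'=w(m,m')+z(m,m')$. All remaining products, including $U\cdot W$, are zero.

\begin{prop}\label{prop:spin}
With the generators $p_i=\bar p_i+m_i+\frac12z(m_i,m_i)$, the algebra $J^{\mathrm{sp}}$ is a $K_n$-algebra of degree $2$. The algebra $M_n^{\mathrm{sp}}=M(J^{\mathrm{sp}})$ has the dimension stated in Theorem \ref{thm:universal}(iii).
\end{prop}

\begin{proof}
We check the linearised Jordan identity
\[
\sum_{\mathrm{cyc}}((x_1\circ x_2)\circ x_4)\circ x_3=\sum_{\mathrm{cyc}}(x_1\circ x_2)\circ(x_4\circ x_3),
\]
where the sums are cyclic in $x_1,x_2,x_3$. The algebra is graded, with $S$, $P$ and $W\oplus Z$ of weights $0$, $1$ and $2$, so only total weight at most $2$ matters. If three arguments lie in $S$, then the identity holds. Indeed, $S\oplus W$ is a spin factor, $Z$ annihilates everything, and $S\oplus P$ with $P\cdot P=0$ is a Jordan subalgebra of the associative algebra $\mathcal{C}\oplus P$ in which $P(\mathcal{C}\oplus P)=0$.

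Otherwise the arguments are $x,y\in S$ and $m,m'\in P$. Put $c=x\circ y$, and use $x\circ w(m,m')=w(xm,m')+w(m,xm')$ and $z(xm,m')=z(m,xm')$. Whether $x_4$ lies in $S$ or in $P$, both sides expand to
\[
w(cm,m')+w(m,cm')+w(xm,ym')+w(ym,xm')+z(m,cm').
\]

Equations \eqref{eq:module} and \eqref{eq:wz} give $w(m_i,m_i)=0$, so $p_i$ is idempotent. By the grading, $\ad_{p_i}$ and $\ad_{\bar p_i}$ have the same characteristic polynomial, so $p_i$ is primitive. Projection to $S$ shows that $(p_i,p_j)=\frac1{16}$. The element $\sum p_i$ lies in $\sigma+Z$, so its powers beyond the first are those of $\sigma$. The subalgebra generated by the $p_i$ therefore contains $1\in S$. It then contains the Peirce components $\bar p_i$ and $m_i$, and these generate $J^{\mathrm{sp}}$.

We have $P=(\bigoplus_i\mathcal{C}\bar p_i)/\mathcal{C}(\bar p_1,\dots,\bar p_n)$, and the submodule is free of rank one because $\sigma$ is invertible. Over the semisimple even Clifford algebra $\mathcal{C}_0$, each $\mathcal{C}\bar p_i$ is free of rank one and $\mathcal{C}$ is free of rank two. Hence $P\cong\mathcal{C}_0^{\,n-2}$, which has dimension $(n-2)2^{n-1}$.

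Consider the symmetric forms $\beta$ on $P$ with $\beta(cm,m')=\beta(m,\tilde cm')$ for $c\in\mathcal{C}_0$, where $\tilde c$ is the reversal of $c$. All unit vectors of $U$ induce the same involution on this space, and its eigenspaces are the duals of $Z$ and $W$. Let $\eta_1,\dots,\eta_{n-2}$ be a $\mathcal{C}_0$-basis of $P$. Such a form amounts to a choice of the functionals $c\mapsto\beta(\eta_a,c\eta_b)$ for $a\leq b$, which are arbitrary for $a<b$ and invariant under reversal for $a=b$. Thus
\[
\dim(W\oplus Z)=\binom{n-2}22^{n-1}+(n-2)\sum_j\binom n{4j}.
\]
Adding $\dim S+\dim P+n$ gives the stated dimension.
\end{proof}

\begin{prop}\label{prop:spinuniv}
If $n\geq6$, then every $K_n$-algebra $J$ of degree $2$ is a quotient of $J^{\mathrm{sp}}$.
\end{prop}

\begin{proof}
As $\sigma$ is invertible, the identity of $\bar J$ lifts to an idempotent $f$ in the associative subalgebra generated by $\sum p_i$. Let $K,P',Z'$ be its Peirce spaces, so that $P',Z'\subseteq J^\perp$. Write $p_i=s_i+m_i+z_i$ accordingly. The choice of $f$ gives $\sum m_i=0$.

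By Theorem \ref{thm:jordan}(i), $K=S\oplus W'$, where $W'=K\cap J^\perp$ and $S$ has identity $f$. By Lemma \ref{lem:idem}, both $\bar p_i$ and $f-\bar p_i$ are primitive in $J$. Hence $W'$ lies in the $\frac12$-eigenspace of each $\bar p_i$. It follows that $U\cdot W'=0$, and that $W'\cdot W'\subseteq(kf+k\bar p_1)\cap J^\perp=0$. Since $s_i\in\bar p_i+W'$, we may replace $U$ by the span of the $2s_i-f$, and so assume that $s_i=\bar p_i$.

By \eqref{P1}, $P'$ is a $\mathcal{C}$-module. By \eqref{P2} and \eqref{P3}, the maps $(m\circ m')_1\in W'$ and $(m\circ m')_0\in Z'$ satisfy \eqref{eq:wz}. We will prove that the trilinear maps
\[
\Phi_{12}^+(m,m',m'')=(m\circ m')_0\circ m'',\qquad\Phi_{12}^-(m,m',m'')=-(m\circ m')_1\circ m''
\]
vanish on $P'$. Define $\Phi^\pm_{23}$ and $\Phi^\pm_{31}$ by permuting the arguments cyclically. The linearisation of \eqref{P4} says that these six maps sum to zero.

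Take an orthonormal basis $\omega_1,\dots,\omega_n$ of $U$. For $\alpha\in\{12,23,31\}$, let $X_{\alpha,s}$ act on trilinear maps by applying $\omega_s$ to the two arguments named by $\alpha$. These operators are involutions, and $X_{\alpha,s}\Phi_\alpha^\pm=\pm\Phi_\alpha^\pm$. Moreover $X_{\alpha,s}$ and $X_{\beta,t}$ anticommute if $\alpha\neq\beta$ and $s\neq t$, and they commute otherwise. So they generate a finite group. The rational span of the orbits of the six maps therefore has an invariant positive definite inner product.

On this space, the orthogonal projection onto the common $\pm1$-eigenspace of the $X_{\alpha,s}$ is
\[
\Pi_\alpha^\pm=2^{-n}\sum_{I\subseteq\{1,\dots,n\}}(\pm1)^{|I|}X_{\alpha,I},\qquad X_{\alpha,I}=\prod_{s\in I}X_{\alpha,s}.
\]
Let $\alpha\neq\beta$ and let $\epsilon,\delta$ be signs. If $I$ is non-empty and proper, we can choose $s$ with $|I\setminus\{s\}|$ odd. Then $X_{\beta,I}$ anticommutes with $X_{\alpha,s}$, so $\Pi^\epsilon_\alpha X_{\beta,I}\Pi^\epsilon_\alpha=0$. Hence $\|\Pi_\alpha^\epsilon\Pi_\beta^\delta\Pi_\alpha^\epsilon\|\leq2^{1-n}$, and
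\[
|\langle\Phi_\alpha^\epsilon,\Phi_\beta^\delta\rangle|\leq2^{(1-n)/2}\,\|\Phi_\alpha^\epsilon\|\,\|\Phi_\beta^\delta\|.
\]
Also $\Phi_\alpha^+$ is orthogonal to $\Phi_\alpha^-$. Let $\Phi$ be the longest of the six maps. Pairing it with their sum gives $\|\Phi\|^2\leq4\cdot2^{(1-n)/2}\|\Phi\|^2$. As $n\geq6$, all six maps vanish.

By Lemma \ref{lem:idem} we now have $Z'\cdot P'=0$, and then $Z'\cdot Z'=0$ by \eqref{P2}. The components of $p_i\cdot p_i=p_i$ give $u_im_i=m_i$ and $z_i=\frac12(m_i\circ m_i)_0$. The universal properties of $P$, $W$ and $Z$ thus provide a homomorphism $J^{\mathrm{sp}}\to J$ that respects the generators.
\end{proof}

\subsection{The algebra structure}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Theorems \ref{thm:reduction} and \ref{thm:isjordan}, we must find the simple $\Gamma$-algebras among the algebras of Theorem \ref{thm:jordan}(ii). Propositions \ref{prop:generate} and \ref{prop:cover} deal with $H_d(C)$ for $d\geq3$, and Section \ref{sec:spin} deals with spin factors. The restrictions in case (iii) come from Lemma \ref{lem:degree} and Theorem \ref{thm:half}(iii).

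It remains to give an example for $K_4$. Let $\mathbf{i},\mathbf{j},\mathbf{l}$ be standard generators of the octonion algebra over $k$. For the triangle, send a generator of $\pi$ to $\mathbf{i}$. Then $G$ becomes an ordinary complex hermitian matrix with eigenvalues $1$ and $1\pm\frac{\sqrt3}4$. By Proposition \ref{prop:generate}, we obtain idempotents $p_1,p_2,p_3$ that generate $H_3(k+k\mathbf{i})$. Diagonalising $G$ by a unitary matrix with algebraic entries, we may choose $Q$ so that $\sigma=p_1+p_2+p_3=QQ^*$ is diagonal.

The diagonal matrix $\Delta=\frac16(15-13\sigma)$ is invertible, has trace $1$, and satisfies $(\Delta,p_i)=\frac16(15-13\cdot\frac98)=\frac1{16}$. Write $\Delta=\mathrm{diag}(\mu_1^2,\mu_2^2,\mu_3^2)$ with $\mu_s\in k$. Put $\xi=(\mu_1,\mu_2\mathbf{j},\mu_3\mathbf{l})^T$ and $p_4=\xi\xi^*$. The entries of $\xi$ lie in an associative subalgebra, so $p_4$ is an idempotent of trace $1$, and hence is primitive. Its diagonal is $\Delta$ and its other entries are orthogonal to $1$ and $\mathbf{i}$, so $(p_4,p_i)=\frac1{16}$ for $i\leq3$. The subalgebra generated by $p_1,\dots,p_4$ contains $H_3(k)$ and has $\mathbf{i},\mathbf{j},\mathbf{l}$ among its coordinates. It is therefore the Albert algebra.
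\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Part (i) follows from Lemma \ref{lem:D} and Proposition \ref{prop:generate}. In part (ii), Proposition \ref{prop:cover} provides $\chi$. Comparing simple quotients shows that $d(\chi)$ is the degree, so $\chi$ is unique by Theorem \ref{thm:simple}(i). Part (iii) is Propositions \ref{prop:spin} and \ref{prop:spinuniv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By Lemma \ref{lem:degree}, degree $3$ does not occur, and degree $2$ occurs only if $\Gamma=K_n$, in which case $n\geq28$. The spin factor $S$ is then too large to lie in $H_2(C_\chi)$, which has dimension at most $6$. So Proposition \ref{prop:generate} gives $d(\chi)\geq4$ for every $\chi$, and Theorem \ref{thm:universal} applies.
\end{proof}

We can now recover Whybrow's theorem. Let $\Gamma=K_3$ and $\pi=\langle\gamma\rangle$. Then $D_\chi$ has basis $1,\gamma$, so $\dim J(\chi)=9$. For $\{i,j,l\}=\{1,2,3\}$, the $(i,l)$ entries of $p_i\cdot p_l$ and of the Jordan triple product $\{p_i,p_j,p_l\}$ span $D_\chi$. Hence the $p_i$ generate $J(\chi)$ for every $\chi$. As $(p_1,p_2\cdot p_3)=\chi(\gamma)/128$, Theorem \ref{thm:half}(iii) shows that the $12$-dimensional algebras $M(\chi)$ are the universal ones.

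By Theorem \ref{thm:fusion} below, her parameter is $t=\frac1{24}(2-\chi(\gamma))$. For $t\in\{0,\frac16\}$ we have $C_\chi=k$, and the radical has dimension $3$. Since $\det G=\frac1{64}(52+\chi(\gamma))$, the only other degenerate value is $t=\frac94$. There $d(\chi)=2$ and the radical has dimension $5$.

\section{The Frobenius form}\label{sec:frobenius}

Now let $k=\mathbb{R}$. Following \cite{Whybrow}, we call an axial algebra of Monster type a \emph{Majorana algebra} if it has a positive definite Frobenius form and satisfies \emph{Norton's inequality}
\[
\nu(u,v):=\langle u\cdot u,v\cdot v\rangle-\langle u\cdot v,u\cdot v\rangle\geq0\qquad\text{for all }u,v.
\]
We identify $\mathrm{SU}(2)$ with the unit quaternions in $\mathbb{H}$. For $\rho\colon\pi\to\mathrm{SU}(2)$ we have $\rho(G)=I+\frac14A_\rho$, where $A_\rho$ is the adjacency matrix of $\Gamma$ twisted by $\rho$.

\begin{thm}\label{thm:majorana}
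Let $\Gamma$ be any connected graph with $n\geq2$ vertices.
\begin{enumerate}[(i)]
\item A real algebra with property $\PG$ satisfies Norton's inequality if and only if its Frobenius form is positive semidefinite.
\item The Majorana algebras with property $\PG$ and shape $4A$ are in bijection with the conjugacy classes of homomorphisms $\rho\colon\pi\to\mathrm{SU}(2)$ for which $\rho(G)$ is positive semidefinite. The algebra attached to $\rho$ is $M(H_d(C))$, where $d$ is the quaternionic rank of $\rho(G)$ and $C\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$ is the span of $\rho(\pi)$. It is simple, of dimension $n+d+\binom d2\dim C$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:norton}
In the extension \eqref{eq:ext}, put $\phi_i(x)=\kappa^{-1}\langle q_i,x\rangle$. Let $u=x+\sum s_ie_i$ and $v=y+\sum t_ie_i$ with $x,y\in J$, and put $w_i=s_iy-t_ix$. Then
\[
\nu(u,v)=\nu(x,y)+\kappa\sum_i\big(\phi_i(w_i^2)-\phi_i(w_i)^2\big)+\sum_{i<j}\langle q_i,q_j\rangle(s_it_j-s_jt_i)^2.
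\]
\end{lem}

\begin{proof}
We have $u\cdot v=x\cdot y+\sum s_it_iq_i+\sum(s_i\phi_i(y)+t_i\phi_i(x))e_i$, and similarly for $u^2$ and $v^2$. Hence
\begin{align*}
\langle u^2,v^2\rangle={}&\langle x^2,y^2\rangle+\sum_{i,j}s_i^2t_j^2\langle q_i,q_j\rangle\\
&+\kappa\sum_i\big(t_i^2\phi_i(x^2)+s_i^2\phi_i(y^2)+4s_it_i\phi_i(x)\phi_i(y)\big),\\
\langle u\cdot v,u\cdot v\rangle={}&\langle x\cdot y,x\cdot y\rangle+\sum_{i,j}s_it_is_jt_j\langle q_i,q_j\rangle\\
&+\kappa\sum_i\big(2s_it_i\phi_i(x\cdot y)+(s_i\phi_i(y)+t_i\phi_i(x))^2\big).
\end{align*}
Subtracting gives the formula.
\end{proof}

\begin{prop}\label{prop:positive}
The positive definite $\Gamma$-algebras are the algebras $H_d(C)$ of Theorem \ref{thm:majorana}(ii), with exactly one for each conjugacy class described there.
\end{prop}

\begin{proof}
A positive definite $\Gamma$-algebra $J$ is a simple Euclidean Jordan algebra. It is therefore a spin factor, an algebra $H_d(C)$ with $C\subseteq\mathbb{H}$, or the Albert algebra \cite[Chapter V]{FK}. Let $d=(1,1)$ and $\sigma=\sum p_i$. As in the Welch bound \cite{Welch}, the Cauchy--Schwarz inequality gives
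\begin{equation}\label{eq:welch}
n^2=(\sigma,1)^2\leq d\big(n+\tfrac1{16}n(n-1)\big),\qquad\text{so}\qquad d\geq\frac{16n}{n+15}.
\end{equation}
Thus $d\geq4$ if $n\geq4$. If $n=3$ then $d\geq3$ and $\dim J\leq9$, and if $n=2$ then $J=H_2(\mathbb{R})$. In every case $J\subseteq H_d(\mathbb{H})$, with $p_i=\xi_i\xi_i^*$ for unit vectors $\xi_i$.

Here $|\xi_i^*\xi_j|^2=(p_i,p_j)$. After multiplying the $\xi_i$ by unit quaternions along the spanning tree, their Gram matrix is $\rho(G)$ for some $\rho\colon\pi\to\mathrm{SU}(2)$. This matrix is positive semidefinite. It determines the $\xi_i$ up to an isometry of their span, and so it determines $J$. Conjugate homomorphisms give isomorphic algebras.

Conversely, let $\rho(G)$ be positive semidefinite of rank $d$, and let $C$ be the span of $\rho(\pi)$. Write $\rho(G)=Q^*Q$ for a $d\times n$ matrix $Q$ over $C$. The projections onto the columns of $Q$ generate a positive definite $\Gamma$-algebra in $H_d(C)$. For $n=2$, the group $\pi$ is trivial and this algebra is $H_2(\mathbb{R})$. For $n\geq3$ we have $d\geq3$ by \eqref{eq:welch}. Complexification then gives the situation of \eqref{eq:quotient} for the character $\chi$ of $\rho$. By Proposition \ref{prop:generate}, the algebra is all of $H_d(C)$ and it determines $\chi$. Finally, a homomorphism to $\mathrm{SU}(2)$ is determined up to conjugacy by its character.
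\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:majorana}]
Part (ii) follows from part (i), Proposition \ref{prop:positive} and Lemma \ref{lem:ideal}, so we prove (i).

In shape $4B$ the form is positive definite by Theorem \ref{thm:4B}. The algebra being extended is associative, so $\nu(x,y)=0$ in Lemma \ref{lem:norton}. Each $\phi_i$ is a convex combination of two homomorphisms to $\mathbb{R}$, and $\langle q_i,q_j\rangle>0$. So every term is non-negative.

In shape $4A$, both conditions are unchanged on passing to the simple quotient. We may thus assume that $J^\perp=0$. Suppose that $J$ is positive definite, so that $J\subseteq H_d(\mathbb{H})$. For $x,y\in J$ and $c=xy-yx$ we have $\nu(x,y)=\frac12\tr(cc^*)\geq0$. If $w\in J$ has component $w'$ in $J_{1/2}^{(p_i)}$, then $\phi_i(w^2)-\phi_i(w)^2=\frac12(w',w')\geq0$. Also $\langle p_i,p_j\rangle\geq0$. Lemma \ref{lem:norton} now gives Norton's inequality.

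Conversely, assume Norton's inequality, and let $P$ and $Z$ be the Peirce spaces of $p_1$ for $\frac12$ and $0$. For $m\in P$ we have $\frac14\langle m,m\rangle=\nu(p_1,m)\geq0$. The form is non-degenerate on $P$, so it is positive definite there. By \eqref{P1}, $Z$ acts on $P$ as a Jordan algebra of self-adjoint operators. The kernel of this action is a proper ideal of $J$, so it is zero.

By the spectral theorem, each element of $Z$ is therefore a real combination of orthogonal idempotents. The algebra $J\otimes\mathbb{C}$ is simple by Lemma \ref{lem:ideal}. So Theorem \ref{thm:jordan}(ii) shows that $(q,q)$ is a positive integer for every non-zero idempotent $q$. Hence the form is positive definite on $Z$, and so on $J$ and on $M(J)$.
\end{proof}

\begin{coro}
A Majorana algebra with property $\PG$ has dimension at most $2n^2$. For $\Gamma=K_n$ with $n\geq4$, those of dimension $2n^2$ form a family with $\frac32n(n-3)$ real parameters. If $\Gamma$ has valency at most $4$, then every homomorphism $\pi\to\mathrm{SU}(2)$ gives a Majorana algebra.
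\end{coro}

\begin{proof}
The bound follows from Theorems \ref{thm:4B} and \ref{thm:majorana}. It is attained exactly when $\rho(G)$ is positive definite and $\rho$ is irreducible. For $K_n$, the trivial homomorphism gives the positive definite matrix $\frac34I+\frac14\mathbf{1}\mathbf{1}^T$, so all nearby homomorphisms give positive definite matrices. When $r\geq2$, irreducible homomorphisms are dense, and their conjugacy classes form a manifold of dimension $3r-3$. Here $r=\binom{n-1}2$, so $3r-3=\frac32n(n-3)$. For the last claim, the operator norm of $A_\rho$ is at most the largest valency.
\end{proof}

\section{The $4A$ axes}\label{sec:fusion}

For $i\sim j$, let $v_{(i,j)}$ be the idempotent $v$ of $\gen{a_i,a_j}$. By \eqref{eq:4A}, it equals $\frac23(p_i+p_j-8p_i\cdot p_j)$. We again take $k$ algebraically closed.

\begin{thm}\label{thm:fusion}
In $M(\chi)$ we have $v_{(i,j)}\cdot e_l=t_le_l$, where $t_l=\langle a_l,v_{(i,j)}\rangle$. Here $t_i=t_j=\frac38$. For the other vertices $l$, the value $t_l$ is
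\[
0,\qquad\tfrac1{24}\qquad\text{or}\qquad\tfrac1{24}\big(2-\chi(\gamma_{ij}\gamma_{jl}\gamma_{li})\big)
\]
according as $l$ is adjacent to neither, one or both of $i$ and $j$.

Suppose that $t_l\notin\{1,0,\frac12\}$ for every common neighbour $l$, and let $\Lambda$ be the set of non-zero values $t_l$. Then $v_{(i,j)}$ is semisimple. It obeys the fusion rule of Jordan type $\frac12$ on $\{1,0,\frac12\}$, together with
\[
\lambda*1=\lambda*0=\lambda*\tfrac12=\{\lambda\},\qquad\lambda*\lambda=\{1,0,\tfrac12\},\qquad\lambda*\mu=\emptyset
\]
for distinct $\lambda,\mu\in\Lambda$. This rule is graded by $C_2^{|\Lambda|}$.
\end{thm}

\begin{proof}
We have $v_{(i,j)}=\frac23\xi\xi^*$, where the column $\xi$ has entry $1$ in position $i$, entry $-\gamma_{ji}$ in position $j$, and zeros elsewhere. So $t_l=(p_l,v_{(i,j)})=\frac23N(G_{li}-G_{lj}\gamma_{ji})$, which gives the values.

The Peirce decomposition of $J(\chi)$ obeys the Jordan rule. If $t_l=0$, then by assumption $l$ is adjacent to neither $i$ nor $j$. In that case $e_l\cdot e_l=p_l$ is annihilated by $v_{(i,j)}$, and hence $e_l$ annihilates the Peirce spaces for $1$ and $\frac12$. Adding these $e_l$ to the $0$-eigenspace therefore preserves the Jordan rule. The remaining rules are read off from \eqref{eq:ext}. For the grading, send $1,0,\frac12$ to the identity and the elements of $\Lambda$ to independent generators.
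\end{proof}

In $K_n$, the $n-2$ triangles on an edge form part of a free basis of $\pi$, so the corresponding values $t_l$ can be chosen freely. We obtain a family of $C_2^{\,n-1}$-graded fusion rules with $n-2$ parameters. The case $n=3$ is the $C_2\times C_2$-graded family of \cite{Whybrow}.

\end{document}
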